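\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\arn}{\operatorname{ar}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\e}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
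\newcommand{\fp}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Finite determinacy of arbitrary singularities]{Which singularities are determined by\\ a jet and the tangent cone?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Perturbation, finite determinacy, normal cone, Artin-Rees number, cotangent module, rigid singularity, Hilbert scheme, Hilbert's tenth problem}
\subjclass[2020]{Primary 14B05, 13D10; Secondary 13A30, 14B07, 03D35}

\begin{abstract}
Call a complete local ring finitely determined if it is determined up to isomorphism by a finite jet together with its tangent cone. For complete intersections this is the classical notion, and in characteristic zero it means that the singularity is isolated. We study the problem of characterizing finite determinacy for arbitrary singularities. Our main result is that this problem is algorithmically unsolvable, even for normal Cohen-Macaulay algebraic singularities over $\CC$. The same is true for rigidity. The reason is that finite determinacy encodes the existence of rational points on projective varieties over function fields. In the positive direction, we give a sufficient condition and a necessary condition for determinacy with respect to an arbitrary ideal $J$. In characteristic zero they yield an exact criterion whenever the obstruction module vanishes outside the locus of $J$.
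\end{abstract}

\maketitle

\section{Introduction}

Let $P = k[[x_1,\dots,x_n]]$ be a power series ring over a field, with maximal ideal $\fm$. Let $I = (f_1,\dots,f_r)$ and $R = P/I$. A basic question of singularity theory is whether $R$ depends on the terms of high order of the $f_i$. For complete intersections over $\CC$ the answer is classical: these terms are irrelevant exactly when the singularity is isolated (see \cite{Sa,Ma,GP}).

For other ideals one cannot change the generators freely, because a general change may lower the dimension. In fact, Greuel and Pham \cite{GP} showed that a complex singularity of positive dimension which survives all small changes of its generators is a complete intersection. One has to restrict the perturbations, and the work of Srinivas and Trivedi \cite{ST}, Ma, Quy and Smirnov \cite{MQS}, and Quy and Trung \cite{QT} suggests how. They proved that small perturbations of a regular, or even filter-regular, sequence preserve the normal cone. Thus, asking a perturbation to preserve the normal cone is no restriction in the classical case, and it makes sense for every ideal.

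Accordingly, we say that $R$ is \emph{finitely determined} if there is a number $N$ such that every complete local $k$-algebra $S$ with
$$S/\fm_S^N \cong R/\fm^N R \quad\text{and}\quad \gr_{\fm_S}(S) \cong \gr_\fm(R)$$
is isomorphic to $R$. One obtains the same notion if the second condition is replaced by the equality of the Hilbert functions (Lemma \ref{inclusion}).

\begin{problem}\label{problem}
Find a necessary and sufficient condition for an arbitrary singularity to be finitely determined.
\end{problem}

Sufficient conditions for the isomorphism of two nearby singularities have a long history. They are due to Hironaka \cite{Hi}, Artin \cite{Ar1}, Elkik \cite{El}, and Cutkosky and Srinivasan \cite{CS1,CS2}, among others. These conditions involve the Jacobian ideal, and they concern finite jets only if the singularity is isolated. However, non-isolated singularities can be finitely determined too. One would expect an answer to Problem \ref{problem} in terms of the finite length of some module attached to $R$. Our main result shows that no effective answer of any kind exists.

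We call $R$ \emph{rigid} if every complete local flat $k[[\tau]]$-algebra $\cR$ with $\cR/\tau\cR \cong R$ is isomorphic to $R[[\tau]]$ over $k[[\tau]]$.

\begin{theorem}\label{intro1}
There is no algorithm which, given polynomials $f_1,\dots,f_r$ with algebraic coefficients vanishing at the origin, decides whether
$$R = \CC[[x_1,\dots,x_n]]/(f_1,\dots,f_r)$$
is finitely determined. There is also no algorithm which decides whether $R$ is rigid. Both statements remain true if $R$ is known to be a normal Cohen-Macaulay domain whose singular locus is smooth.
\end{theorem}

Theorem \ref{intro1} comes from the following result, which shows that Problem \ref{problem} is of Diophantine nature.

\begin{theorem}\label{intro2}
Let $F(x,y) = 0$ be a finite system of equations with integer coefficients, each of which is homogeneous in the variables $x$ and in the variables $y$. One can construct effectively a ring $R$ as in Theorem \ref{intro1} for which the following conditions are equivalent:
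\begin{enumerate}[\rm (i)]
\item The system has no nonzero solution $y$ over the field $\CC(x)$.
\item $R$ is finitely determined.
\item $R$ is rigid.
\end{enumerate}
\end{theorem}

The ring $R$ is the total space of a family of isolated singularities. We show that the perturbations of $R$ which preserve the tangent cone come from perturbations of the classifying map of this family. We then choose the family so that, up to reparametrization, this map can only move in a direction given by a solution of the system. The construction rests on Vakil's version of Murphy's law for Hilbert schemes \cite{Va} and on ideas of Schlessinger \cite{Sc} and Horikawa \cite{Ho}. To deduce Theorem \ref{intro1} we need a homogeneous form of the theorem of Kim and Roush \cite{KR} on Hilbert's tenth problem for $\CC(t_1,t_2)$, for which we include a proof.

We also show that the difficulty is caused by obstructions alone. Let $T^1$ and $T^2$ denote the cotangent modules of $R$. As in \cite{QT}, we consider $J$-adic perturbations for an arbitrary ideal $J$, and we call $R$ \emph{$J$-determined} if all those of high order which preserve $\gr_J(R)$ preserve $R$ (Definition \ref{flat}).

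\begin{theorem}\label{intro3}
Let $I$ and $J$ be proper ideals of $P$ and $R = P/I$.
\begin{enumerate}[\rm (i)]
\item If $\Supp T^1 \subseteq V(J)$, then $R$ is $J$-determined.
\item If $k$ has characteristic zero and $R$ is $J$-determined, then
$$\Supp T^1 \subseteq V(J) \cup \Supp T^2.$$
\end{enumerate}
\end{theorem}

Part (i) is proved by the classical method of successive approximation, and it comes with an explicit bound for the order. Part (ii) uses the result of Quy and Trung to turn deformations into perturbations. In characteristic zero the two parts solve Problem \ref{problem} whenever $T^2$ has finite length. In that case $R$ is finitely determined if and only if $T^1$ has finite length.

Our results have two limitations. The dimension of the rings in Theorem \ref{intro1} is not bounded, and we do not know Theorem \ref{intro3}(ii) in positive characteristic.

Section 2 collects the facts on perturbations that we need. Theorem \ref{intro3} is proved in Section 3. Section 4 studies families of cones over blow-ups of projective space. Theorems \ref{intro2} and \ref{intro1} are proved in Sections 5 and 6, respectively. Throughout, a complete local $k$-algebra is Noetherian with residue field $k$.

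\section{Flat perturbations and cotangent modules}

Let $P = k[[x_1,\dots,x_n]]$, let $I$ and $J$ be proper ideals of $P$, and set $R = P/I$. We write $\ini(I)$ for the initial ideal of $I$ in $\gr_J(P)$, so that $\gr_J(R) \cong \gr_J(P)/\ini(I)$. Let $a = \arn_J(I)$ be the Artin-Rees number. Then
\begin{equation}\label{AR}
I \cap J^j \subseteq J^{j-a}I \quad \text{for } j \ge a.
\end{equation}
By \cite[Proposition 2.3]{QT}, $a$ is the largest degree of a minimal generator of $\ini(I)$.

\begin{lemma}\label{inclusion}
Let $I'$ be an ideal with $I'+J^N = I+J^N$, where $N > a$. Then $\ini(I) \subseteq \ini(I')$. Equality holds if and only if $\gr_J(P/I') \cong \gr_J(R)$. For $J = \fm$, it holds if and only if $P/I'$ and $R$ have the same Hilbert function.
\end{lemma}

\begin{proof}
The two initial ideals agree in degrees less than $N$, and $\ini(I)$ is generated in these degrees. This gives the inclusion, and hence a graded surjection $\gr_J(R) \to \gr_J(P/I')$. A surjection between isomorphic Noetherian rings is injective. So is a graded surjection between algebras with the same Hilbert function.
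\end{proof}

\begin{definition}\label{flat}
An ideal $I'$ is a \emph{flat perturbation} of $I$ of order $N$ with respect to $J$ if $I'+J^N = I+J^N$ and $\ini(I') = \ini(I)$. The ring $R$ is \emph{$J$-determined} if there is a number $N$ such that $P/I' \cong R$ as $k$-algebras for every flat perturbation $I'$ of order $N$.
\end{definition}

If $N \ge 2$, an isomorphism $R/\fm^NR \cong S/\fm_S^N$ lifts to a surjection $P \to S$, whose kernel $I'$ satisfies $I'+\fm^N = I+\fm^N$. Therefore, $R$ is finitely determined if and only if it is $\fm$-determined.

We regard a system of generators $f = (f_1,\dots,f_r)$ of $I$ as a row vector. Let $A$ be an $r \times s$ matrix whose columns generate the module $Z$ of relations of $f$.

\begin{lemma}\label{relations}
Let $I'$ be a flat perturbation of order $N > a$. Choose a row vector $\e$ with entries in $J^N$ such that the entries of $f' = f+\e$ lie in $I'$. Then $f'$ generates $I'$, and the entries of $\e A$ lie in $I+J^{2N-a}$.
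\end{lemma}

\begin{proof}
Let $I'' = (f')$. By Lemma \ref{inclusion}, $\ini(I) \subseteq \ini(I'') \subseteq \ini(I') = \ini(I)$. Hence $I' \subseteq I''+J^j$ for all $j$, and $I' = I''$ by Krull's intersection theorem. Since $\ini(I') = \ini(I)$, we have $\arn_J(I') = a$. Thus the entries of $\e A = f'A$ lie in
$$I' \cap J^N \subseteq J^{N-a}I' \subseteq I+J^{2N-a}. \qedhere$$
\end{proof}

\begin{remark}
Let $f$ be a $J$-filter regular sequence. By Lemma \ref{relations} and \cite[Theorem 3.5]{QT}, the flat perturbations of order $N \gg 0$ are exactly the ideals $(f+\e)$ with $\e_i \in J^N$. In particular, our definition agrees with the classical one for complete intersections.
\end{remark}

We recall the cotangent modules (see \cite{Ar2}). Let
$$\cN = \{\eta \in R^r \mid \eta A = 0\} \cong \Hom_P(I,R),$$
and let $\cD \subseteq \cN$ be the submodule generated by the vectors $\partial f/\partial x_j$. Then $T^1 = \cN/\cD$. This module classifies the first order deformations of $R$. Let $Z_0 \subseteq Z$ be the submodule of Koszul relations. Then $T^2$ is the cokernel of the restriction map
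$$\Hom_P(P^r,R) \longrightarrow \Hom_P(Z/Z_0,R).$$

By the Artin-Rees lemma there is a number $b$ such that, for all $j \ge b$,
\begin{equation}\label{b}
R^rA \cap J^jR^s \subseteq J^{j-b}R^rA \quad\text{and}\quad \cN \cap J^jR^r \subseteq J^{j-b}\cN.
\end{equation}

\section{Criteria for determinacy}

We keep the notation of Section 2. The argument for the first theorem is in the tradition of \cite{Sa,Hi,Ar1,El,CS1}. We give it in full because we need this precise form in Section 4.

\begin{theorem}\label{sufficient}
Assume that $J^cT^1 = 0$, and let $N \ge a+2(b+c)+2$. For every flat perturbation $I'$ of order $N$ there is a $k$-automorphism $\theta$ of $P$ with $\theta(I) = I'$ and $\theta \equiv \mathrm{id} \bmod J^{N-b-c}$.
\end{theorem}

\begin{proof}
Choose $f' = f+\e$ as in Lemma \ref{relations}. By that lemma and \eqref{b}, the class of $\e$ in $R^r$ is congruent to an element $\eta \in \cN$ modulo $J^{2N-a-b}R^r \subseteq J^{N+1}R^r$. Then
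$$\eta \in \cN \cap J^NR^r \subseteq J^{N-b}\cN \subseteq J^{N-b-c}\cD.$$
So there are $h_1,\dots,h_n \in J^{N-b-c}$ and a row vector $g$ with entries in $I$ such that
$$\e \equiv \sum_j h_j\,\partial f/\partial x_j + g \mod J^{N+1}.$$
The entries of $g$ lie in $I \cap J^{N-b-c} \subseteq JI$. Write $g = fV$, where $V$ is a matrix with entries in $J$.

Let $\theta_N$ be the automorphism $x_j \mapsto x_j+h_j$. Since $h_j \in J^2$, it preserves $J$ and induces the identity on $\gr_J(P)$. Since $2(N-b-c) \ge N+1$, Taylor's formula gives
$$\theta_N(f) \equiv f'-fV \equiv f'(1-V) \mod J^{N+1}.$$
The matrix $1-V$ is invertible. Hence $\theta_N^{-1}(I')$ is a flat perturbation of $I$ of order $N+1$.

Repeating this step, we obtain automorphisms $\theta_j \equiv \mathrm{id} \bmod J^{j-b-c}$ for $j \ge N$ with
$$\theta_N\theta_{N+1}\cdots\theta_j(I)+J^{j+1} = I'+J^{j+1}.$$
These products converge to an automorphism $\theta$ such that $\theta(I)+J^j = I'+J^j$ for all $j$. Thus $\theta(I) = I'$.
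\end{proof}

For the converse we first show that a first order deformation can be integrated after it is multiplied by a suitable annihilator of $T^2$.

\begin{lemma}\label{integrate}
Let $g \in P$ annihilate $T^2$, and let $\eta \in P^r$ represent an element of $\cN$. There are a number $e$ and a row vector $f_\tau$ over $P[[\tau]]$ such that $f_\tau \equiv f+\tau g^e\eta \bmod \tau^2$ and $\tau$ is a regular element of $P[[\tau]]/(f_\tau)$.
\end{lemma}

\begin{proof}
Replacing $g$ by a power, we may assume that $0:_Rg = 0:_Rg^2$. We will construct
$$f_\tau = f+\sum_{i\ge1}\varphi_i\tau^i, \qquad A_\tau = A+\sum_{i\ge1}A_i\tau^i$$
such that $f_\tau A_\tau = 0$ and all entries of $\varphi_i$ and $A_i$ lie in $g^2P$. Write $\eta A+fW = 0$, and put $\varphi_1 = g^2\eta$ and $A_1 = g^2W$.

Let $i \ge 2$, and suppose that the terms of index less than $i$ have been found. For the moment let $f_\tau$ and $A_\tau$ denote the partial sums. Then
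$$f_\tau A_\tau \equiv \tau^i\omega \mod \tau^{i+1}, \qquad \omega = \sum_{0<l<i}\varphi_lA_{i-l} = g^4\omega_0$$
for some row vector $\omega_0$.

We claim that $\omega w \in I$ for every $w \in P^s$ with $Aw \in Z_0$. Write $Aw$ as a combination of Koszul relations of $f$, and let $\kappa$ be the same combination of Koszul relations of $f_\tau$. The vector $v = A_\tau w-\kappa$ is divisible by $\tau$, and $f_\tau v \equiv \tau^i\omega w \bmod \tau^{i+1}$. Suppose that $v \equiv \tau^lv_0 \bmod \tau^{l+1}$ with $1 \le l < i$. Then $fv_0 = 0$, so $v_0 = Aw_0$ for some $w_0$. Replacing $v$ by $v-\tau^lA_\tau w_0$ does not change $f_\tau v$ modulo $\tau^{i+1}$. After finitely many steps $v$ is divisible by $\tau^i$, which proves the claim.

By the claim and the choice of $g$, the vector $g\omega_0$ defines a homomorphism $Z/Z_0 \to R$. Since $gT^2 = 0$, we can write $g^2\omega_0+uA+fW' = 0$. Now put $\varphi_i = g^2u$ and $A_i = g^2W'$. This completes the construction.

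Finally, suppose that $\tau h = f_\tau v$ in $P[[\tau]]$. The constant term of $v$ is a relation of $f$. Hence $v-A_\tau w = \tau v'$ for some $w$ and $v'$, and so $h = f_\tau v'$. Thus $\tau$ is regular modulo $(f_\tau)$.
\end{proof}

The next proof replaces the deformation parameter by a function of high order. A similar substitution is used by De Stefani and Smirnov \cite{DS} to compare stability and deformation.

\begin{theorem}\label{necessary}
Let $k$ have characteristic zero. If $R$ is $J$-determined, then $\Supp T^1 \subseteq V(J) \cup \Supp T^2$.
\end{theorem}

\begin{proof}
Let $g$, $\eta$, $e$ and $f_\tau$ be as in Lemma \ref{integrate}. It suffices to show that $J^Ng^e\eta \subseteq \cD$ for $N \gg 0$.

Set $\cR = P[[\tau]]/(f_\tau)$. For $h \in J^N$, let $I_h \subseteq P$ be the ideal obtained from $(f_\tau)$ by putting $\tau = h$. Then $I_h+J^N = I+J^N$. We apply \cite[Proposition 3.2]{QT} to the regular element $\tau$ and the ideal $(J,\tau)$ of $\cR$. For $N \gg 0$ and all $h \in J^N$ it gives
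$$\gr_J(P/I_h) = \gr_{(J,\tau)}(\cR/(\tau-h)) \cong \gr_{(J,\tau)}(\cR/(\tau)) = \gr_J(R).$$
By Lemma \ref{inclusion}, $I_h$ is a flat perturbation of order $N$. So $P/I_h \cong R$ if $N$ is large. Such an isomorphism lifts to an automorphism of $P$ which carries $I$ to $I_h$.

Fix $h \in J^N$ and $j \ge 2$. The subspaces $(I_{\lambda h}+\fm^j)/\fm^j$ of $P/\fm^j$, $\lambda \in k$, are spanned by vectors which are polynomial in $\lambda$, and they all have the same dimension. Therefore they define a morphism $\gamma$ from an open subset of the affine line containing all $k$-points to a Grassmannian. The points $\gamma(\lambda)$, $\lambda \in k$, lie in the orbit $O$ of $\gamma(0)$ under the algebraic group $\operatorname{Aut}(P/\fm^j)$. Since $k$ is infinite and $O$ is locally closed, $\gamma$ maps a neighbourhood of $0$ into $O$.

In characteristic zero the orbit map is smooth. So the tangent vector of $\gamma$ at $0$ is induced by a derivation of $P/\fm^j$, which lifts to a derivation $\delta = \sum p_l\,\partial/\partial x_l$ of $P$. This tangent vector is the homomorphism $(I+\fm^j)/\fm^j \to R/\fm^jR$ that sends $f$ to $hg^e\eta$. Hence $hg^e\eta \equiv \delta(f)$ modulo $I+\fm^j$. We conclude that $hg^e\eta \in \cD+\fm^jR^r$ for all $j$, and so $hg^e\eta \in \cD$.
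\end{proof}

Theorems \ref{sufficient} and \ref{necessary} prove Theorem \ref{intro3}. They have the following consequence.

\begin{corollary}\label{unobstructed}
Let $k$ have characteristic zero, and assume that $T^2$ is annihilated by a power of $J$. Then $R$ is $J$-determined if and only if $T^1$ is annihilated by a power of $J$.
\end{corollary}

\begin{example}
Let $k$ have characteristic zero, and let $R$ be locally a complete intersection on the punctured spectrum. Then $T^2$ has finite length. By the Jacobian criterion, $T^1$ vanishes at a non-maximal prime exactly when $R$ is regular there. Hence $R$ is finitely determined if and only if it has an isolated singularity. No assumption on the depth of $R$ is needed.
\end{example}

\section{Families of cones}

From now on $k = \CC$. Let $C \subset \PP^n$, $n \ge 3$, be a smooth projective curve. Let $\pi\colon Y \to \PP^n$ be the blow-up along $C$, with exceptional divisor $E$. We fix a very ample line bundle $L$ on $Y$, which is a product of powers of $\pi^*\cO(1)$ and $\cO(-E)$, such that:
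\begin{enumerate}[(a)]
\item $G = \bigoplus_{j\ge0}H^0(Y,L^j)$ is generated in degree one;
\item $H^i(Y,L^j) = 0$ for $i > 0$ and $j \ge 0$;
\item $H^1(Y,T_Y\otimes L^j) = 0$ for $j \ne 0$.
\end{enumerate}
By Serre vanishing and Serre duality, every high power of an ample bundle of this form has these properties. By (b) and Kodaira vanishing, $G$ is Cohen-Macaulay. Its completion $R_0$ has an isolated singularity.

Let $X^\circ$ be the punctured cone. By \cite{Sc}, the graded module $T^1$ of $G$ embeds into $H^1(X^\circ,T_{X^\circ})$. The component of degree $j$ of the latter lies in an exact sequence between $H^1(Y,L^j)$ and $H^1(Y,T_Y\otimes L^j)$. Therefore
\begin{equation}\label{degree0}
T^1(G) \text{ is concentrated in degree } 0.
\end{equation}

Let $B$ be a complete local $\CC$-algebra. By a \emph{family} over $B$ we mean a closed subscheme $C_B \subset \PP^n_B$ which is flat over $B$ and has closed fibre $C$. The blow-up $Y_B$ along $C_B$ is smooth over $B$ and commutes with base change, and $L$ has an evident extension $L_B$. Set
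$$G_B = \bigoplus_{j\ge0}H^0(Y_B,L_B^j).$$
By (b), the components of $G_B$ are free $B$-modules and commute with base change. By (a) and Nakayama's lemma, $G_B$ is generated in degree one. Let $R(C_B)$ be the completion of $G_B$ at its homogeneous maximal ideal. It is a flat $B$-algebra with closed fibre $R_0$.

We first show that every deformation of $R_0$ arises in this way. The two steps of the proof are due to Schlessinger \cite{Sc} and Horikawa \cite{Ho}, respectively.

\begin{proposition}\label{versal}
Let $\bar B$ be an Artinian quotient of $B$ and $\bar C$ a family over $\bar B$. Let $S$ be a complete local flat $B$-algebra with $S\otimes_B\bar B \cong R(\bar C)$. Then there is a family $C_B$ extending $\bar C$ such that the given isomorphism lifts to an isomorphism of $B$-algebras $S \cong R(C_B)$.
\end{proposition}

\begin{proof}
The ring $B$ is the limit of a sequence of small extensions starting at $\bar B$, and compatible families over these rings define a $B$-point of the Hilbert scheme. So we may assume that $\bar B = B/(\sigma)$ with $\sigma \ne 0$ and $\fm_B\sigma = 0$.

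\emph{Step 1. The ring $S$ is the completion of a graded flat lift of $G_{\bar B}$.}
Write $G = \CC[z]/(f)$, where $f$ is homogeneous and has a homogeneous matrix of relations $A$. By flatness, $f$ and $A$ lift to homogeneous equations and relations of $G_{\bar B}$. These lift further to $F$ and $\tilde A$ over $B[[z]]$ with $S = B[[z]]/(F)$ and $F\tilde A = 0$. Let $F^0$ and $A^0$ be the homogeneous parts of the original degrees. Then
$$F = F^0+\sigma\varphi, \qquad \tilde A = A^0+\sigma W,$$
where $\varphi$ and $W$ have entries in $\CC[[z]]$ and no components in the original degrees. Comparing degrees in
$$0 = F^0A^0+\sigma(\varphi A+fW),$$
we see that both summands vanish. Thus $G' = B[z]/(F^0)$ is flat over $B$, and $\varphi$ represents an element of $\cN$ without a component of degree zero. By \eqref{degree0}, $\varphi \equiv \sum h_j\,\partial f/\partial z_j \bmod (f)$ for some $h_j \in \CC[[z]]$. The automorphism $z_j \mapsto z_j+\sigma h_j$ carries $(F^0)$ to $(F)$ and is the identity over $\bar B$.

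\emph{Step 2. The scheme $Y' = \Proj G'$ is a blow-up.}
It is a flat lift of $Y_{\bar B}$. Since $H^2(Y,\cO_Y) = 0$, the line bundles $\pi^*\cO(1)$ and $\cO(E)$ lift from $Y_{\bar B}$ to $Y'$. Their sections lift too, because
$$H^1(Y,\pi^*\cO(1)) = H^1(Y,\cO(E)) = 0.$$
So we get a morphism $\pi'\colon Y' \to \PP^n_B$ and a relative Cartier divisor $E'$, which lift the blow-up map and the exceptional divisor of $Y_{\bar B}$.

The sheaves $\cO_Y$ and $\cO_Y(-E)$ have no higher direct images under $\pi$. Their direct images are $\cO_{\PP^n}$ and the ideal of $C$. Hence $\pi'_*\cO_{Y'}$ and $\pi'_*\cO_{Y'}(-E')$ are flat over $B$ and commute with base change. It follows that the first is $\cO_{\PP^n_B}$ and that the second is the ideal of a family $C_B$ extending $\bar C$. By Nakayama's lemma, this ideal generates $\cO_{Y'}(-E')$. So $\pi'$ factors through a morphism $Y' \to Y_B$. This morphism is the identity over $\bar B$, and hence it is an isomorphism.

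The bundles $\cO_{Y'}(1)$ and $L_B$ are lifts of $L_{\bar B}$. Since $H^1(Y,\cO_Y) = 0$, they are isomorphic as lifts. We obtain a map $G' \to G_B$ of graded flat $B$-algebras which is the identity over $\bar B$. It is therefore an isomorphism.
\end{proof}

For the rest of this section let $B = \CC[[t_1,\dots,t_m]]$, with fraction field $K$. We write $C_K$ and $Y_K$ for the generic fibres and $N_{C_K}$ for the normal bundle of $C_K$ in $\PP^n_K$.

\begin{proposition}\label{invariant}
Let $C_B$ be a family over $B$ and $R = R(C_B)$.
\begin{enumerate}[\rm (i)]
\item $\gr_\fm(R) \cong G[t_1^*,\dots,t_m^*]$, a polynomial ring over $G$.
\item $R$ is a normal Cohen-Macaulay domain with singular locus $\Spec B$.
\item The number $h^0(N_{C_K})$ depends only on $n$ and the ring $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $j$-th power of the homogeneous maximal ideal of $G_B$ is $\bigoplus_i \fm_B^{j-i}(G_B)_i$, where $\fm_B^l = B$ for $l \le 0$. Since the modules $(G_B)_i$ are free, this gives (i).

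Let $\fp = (G_B)_+R$. Then $R/\fp = B$ and $\gr_\fp(R) = G_B$. The ring $R$ is regular outside $V(\fp)$, because $Y_B$ is regular and $G_B$ is excellent. The ring $R_\fp$ is singular, because $Y_K$ is not a projective space. Moreover, $R$ is Cohen-Macaulay by flatness, and $\fp$ has height $n+1$. This proves (ii).

By (ii), the ring $R$ determines $\fp$. So it determines the generic fibre $Y_K$ of $\Proj\gr_\fp(R) \to \Spec R/\fp$. For the blow-up, the tangent sheaf has no higher direct images, and there is an exact sequence
$$0 \longrightarrow \pi_*T_{Y_K} \longrightarrow T_{\PP^n_K} \longrightarrow N_{C_K} \longrightarrow 0.$$
Since $H^1(T_{\PP^n_K}) = 0$, we obtain
$$h^0(N_{C_K}) = h^1(T_{Y_K})-h^0(T_{Y_K})+(n+1)^2-1,$$
which proves (iii).
\end{proof}

The next result links perturbations of the total space to deformations of the fibre.

\begin{proposition}\label{fibration}
Let $R = R(C_B)$. There is a number $N$ with the following property. If $S/\fm_S^N \cong R/\fm^NR$ and $\gr_{\fm_S}(S) \cong \gr_\fm(R)$, then $S$ has the structure of a flat $B$-algebra such that $S/\fm_B^2S \cong R/\fm_B^2R$ over $B$.
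\end{proposition}

\begin{proof}
Write $R = P/I$, where $P = \CC[[t,z]]$. For $N \gg 0$ we have $S = P/I'$ for a flat perturbation $I'$ of $I$ of order $N$. Let $I_0$ and $I_0'$ be the ideals of $\CC[[z]]$ obtained from $I$ and $I'$ by putting $t = 0$. Let $a,b,c \ge 1$ be numbers as in Theorem \ref{sufficient} for $I_0$ and the maximal ideal $(z)$. The number $c$ exists because $R_0$ has an isolated singularity.

By Proposition \ref{invariant}(i), $t_1^*,\dots,t_m^*$ is a regular sequence on $\gr_\fm(P)/\ini(I')$. Hence $t_1,\dots,t_m$ is a regular sequence on $S$, and the tangent cone of $S/\fm_BS$ is $G$. So $S$ is flat over $B$, and $I_0'$ is a flat perturbation of $I_0$ of order $N$. We apply Theorem \ref{sufficient} and extend the resulting automorphism to $P$ by fixing $t$. After this change of coordinates we have
$$I_0' = I_0, \qquad I'+\fm^{N'} = I+\fm^{N'}, \quad \text{where } N' = N-b-c.$$

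The two deformations of $R_0$ over $B/\fm_B^2$ are described by homomorphisms $\eta_l,\eta_l' \in \Hom(I_0,R_0)$, $l = 1,\dots,m$. Here
$$\eta_l(g|_{t=0}) = (\partial g/\partial t_l)|_{t=0} \quad \text{for } g \in I,$$
and $\eta_l'$ is defined in the same way from $I'$. Let $f_1,\dots,f_r$ generate $I$, and choose $\e_i \in \fm^{N'}$ with $f_i+\e_i \in I'$. Then $\e_i|_{t=0} \in (z)^{N'-a}I_0$ by \eqref{AR}. Therefore
$$(\eta_l'-\eta_l)(f_i|_{t=0}) = (\partial\e_i/\partial t_l)|_{t=0}-\eta_l'(\e_i|_{t=0}) \in (z)^{N'-a}R_0.$$
By \eqref{b}, $\eta_l'-\eta_l \in (z)^{N'-a-b}\cN$. So $\eta_l$ and $\eta_l'$ have the same class in $T^1$ once $N' \ge a+b+c$. This means that the two deformations are isomorphic.
\end{proof}

\section{Finite determinacy and rational points}

Let $x = (x_0,\dots,x_d)$ and $y = (y_1,\dots,y_l)$. Let $F$ be a finite set of polynomials in $\ZZ[x,y]$, each homogeneous in $x$ and in $y$. We call $F$ \emph{solvable} if $F(x,v) = 0$ for some nonzero vector $v$ over $\CC(x)$, or equivalently over $\CC[x]$.

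\begin{lemma}\label{leading}
Let $w$ be a set of further variables. If $F(x,v) = 0$ for a nonzero vector $v$ over $\CC[[x,w]]$, then $F$ is solvable.
\end{lemma}

\begin{proof}
The homogeneous component of $v$ of lowest degree is again a solution. It remains nonzero when we substitute general constants for $w$.
\end{proof}

We now replace every polynomial of $F$ by its square, and we add a new unknown $y_0$ together with the equations $y_0y_i = 0$, $i = 0,\dots,l$. Equations that do not involve $y$ are first multiplied by each of the unknowns. These changes do not affect solvability. Afterwards $y = 0$ is a solution, and for every solution $(x,v)$ over a field of characteristic zero,
\begin{equation}\label{jacobian}
\rank\frac{\partial F}{\partial(x,y)}(x,v) = 0 \iff v = 0.
\end{equation}
Indeed, all equations have degree at least two in $y$. If $v \ne 0$, then $v_i \ne 0$ for some $i \ge 1$, and $\partial(y_0y_i)/\partial y_0 = y_i$.

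Let $M = \Spec\ZZ[x,y]/(F)$, and let $o$ be the origin of $M_\QQ$. We use the following theorem of Vakil \cite[Main Theorem 1.1, M1a]{Va}.

\begin{theorem}[Vakil]\label{murphy}
Let $o$ be a point of a scheme $M$ of finite type over $\ZZ$. There are a number $n$, a scheme $U$, and smooth morphisms
$$\alpha\colon U \to M, \qquad \beta\colon U \to \Hilb$$
such that $o \in \alpha(U)$, where $\Hilb$ is the Hilbert scheme of smooth curves in $\PP^n$.
\end{theorem}

Vakil states this as an equivalence generated by smooth morphisms of pointed schemes. The above form follows by taking fibre products. In our case $M$ is singular at $o$, and so $n \ge 3$.

We extend scalars to $\overline\QQ$ and choose a closed point $u \in \alpha^{-1}(o)$. We shrink $U$ so that it is affine and $\alpha,\beta$ have constant relative dimensions $p,q$. Then we extend scalars to $\CC$. Since $\alpha$ is smooth,
$$\widehat\cO_{U,u} \cong \CC[[x,w,y]]/(F), \qquad w = (w_1,\dots,w_p).$$
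We apply Section 4 to the curve $C = \beta(u)$. Let $B = \CC[[x,w]]$. A solution $v$ of $F(x,v) = 0$ with entries in $\fm_B$ defines a morphism $\Spec B \to U$, and hence a family $C_v$ over $B$. We set
$$R_F := R(C_0),$$
where $C_0$ is the family given by the zero solution. By Proposition \ref{invariant}, $R_F$ is a normal Cohen-Macaulay domain with smooth singular locus.

\begin{lemma}\label{distinct}
If $v \ne 0$, then $R(C_v) \not\cong R(C_0)$. The same holds with $B[[\tau]]$ in place of $B$.
\end{lemma}

\begin{proof}
The number $h^0(N_{C_{v,K}})$ is the dimension of the tangent space of $\Hilb$ at the $K$-point defined by $v$. Since $\alpha$ and $\beta$ are smooth, it equals
$$(d+1)+(l+1)-\rank\frac{\partial F}{\partial(x,y)}(x,v)+p-q.$$
By \eqref{jacobian}, this number is smaller for $v \ne 0$ than for $v = 0$. Now apply Proposition \ref{invariant}(iii).
\end{proof}

\begin{theorem}\label{main}
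The following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $F$ is not solvable.
\item $R_F$ is finitely determined.
\item $R_F$ is rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $F$ has a nonzero solution $v$ over $\CC[x]$. For $N \ge 1$, the vector $v_N = x_0^Nv$ is a solution, and the families $C_{v_N}$ and $C_0$ agree modulo $\fm_B^N$. Hence $R(C_{v_N})$ and $R_F$ are isomorphic modulo the $N$-th powers of their maximal ideals. They have the same tangent cone by Proposition \ref{invariant}(i), and they are not isomorphic by Lemma \ref{distinct}. So (ii) fails. Similarly, the solution $\tau v$ over $B[[\tau]]$ gives a deformation of $R_F$ over $\CC[[\tau]]$ which is not isomorphic to $R_F[[\tau]]$. So (iii) fails.

Now assume (i). Let $N$ and $S$ be as in Proposition \ref{fibration} for the ring $R_F$. By that proposition and Proposition \ref{versal}, $S \cong R(C_B)$ for a family $C_B$ which agrees with $C_0$ modulo $\fm_B^2$. Since $\beta$ is smooth, $C_B$ is induced by a morphism $\Spec B \to U$ which agrees modulo $\fm_B^2$ with the morphism defined by the zero solution. This morphism is given by vectors $x',w',y'$ over $B$ such that
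$$F(x',y') = 0, \qquad (x',w') \equiv (x,w) \mod \fm_B^2.$$
Thus $x',w'$ form a regular system of parameters of $B$. By Lemma \ref{leading}, applied in $B = \CC[[x',w']]$, we have $y' = 0$. Therefore $C_B$ is the pullback of $C_0$ under an automorphism of $B$, and so $S \cong R_F$. This proves (ii).

Finally, let $\cR$ be a complete local flat $\CC[[\tau]]$-algebra with $\cR/\tau\cR \cong R_F$. Lift $x,w$ to $\cR$. Then $\tau,x,w$ is a regular sequence, so $\cR$ is flat over $B' = B[[\tau]]$. We apply Proposition \ref{versal} to the quotient $B/\fm_B^2$ of $B'$. As above, $\cR \cong R(C_{B'})$, where $C_{B'}$ is given by vectors $x',w',y'$ over $B'$ with
$$F(x',y') = 0, \qquad (x',w') \equiv (x,w) \mod (\tau,\fm_B^2).$$
Now $x',w',\tau$ form a regular system of parameters of $B'$, and $y' = 0$ by Lemma \ref{leading}. So $C_{B'}$ is the pullback of $C_0 \times_B B'$ under an automorphism of $B'$ which fixes $\tau$. Hence $\cR \cong R_F[[\tau]]$ over $\CC[[\tau]]$. This proves (iii).
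\end{proof}

To complete the proof of Theorem \ref{intro2}, it remains to check that the construction is effective.

\begin{proposition}\label{effective}
There is an algorithm which computes from $F$ polynomials over $\overline\QQ$ that define $R_F$.
\end{proposition}

\begin{proof}
For given $n$ and a given Hilbert polynomial, equations for the Hilbert scheme and its universal family can be computed by Gotzmann's theorems \cite{Go}. So we can list all tuples $(n,U,\alpha,\beta,u)$ over $\overline\QQ$, where $U$ is affine, $\alpha$ and $\beta$ are morphisms to $M$ and to a Hilbert scheme of curves in $\PP^n$, and $\alpha(u) = o$. Smoothness of $\alpha$, of $\beta$ and of the induced family of curves can be tested with Gr\"obner bases. By Theorem \ref{murphy}, some tuple passes the test.

Next, $L_0 = \pi^*\cO(j)\otimes\cO(-E)$ is very ample as soon as the ideal of $C$ is generated in degrees less than $j$. Conditions (a)--(c) hold for $L = L_0^e$ once $e$ exceeds the regularities of the ideal of $Y$, of $T_Y$ and of $\Omega_Y\otimes\omega_Y$ with respect to $L_0$. These numbers are computable.

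Let $U_0 = \alpha^{-1}(\{y = 0\})$. Its completed local ring at $u$, after extension of scalars, is $B$. We compute the blow-up of $\PP^n\times U_0$ along the family of curves, and its homogeneous coordinate ring with respect to $L$ over a neighbourhood of $u$. The ring $R_F$ is obtained from it by extending scalars to $\CC$ and completing at the vertex over $u$.
\end{proof}

\begin{example}
The system $x_0y_1^2 = x_1y_2^2+x_2y_3^2$ is not solvable, so it gives a finitely determined singularity. The system $x_0y_1^2 = x_0y_2^2+x_2y_3^2$ is solvable, so it gives one that is not finitely determined. Over the algebraic closure of $\CC(x)$ the two conics are isomorphic.
\end{example}

\section{Undecidability}

Kim and Roush \cite{KR} proved that the solvability of polynomial equations over $\CC(t_1,t_2)$ is undecidable. We need the analogous statement for nonzero solutions of homogeneous systems. It does not follow formally, since homogenization adds solutions at infinity. We prove it by the method of \cite{KR} and of Eisentr\"ager \cite{Ei}, which models the integers by points of an elliptic curve and tests proportionality with a conic.

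Let $\Gamma$ be the elliptic curve $\eta^2 = \xi^3+\xi+1$. Its $j$-invariant $6912/31$ is not an algebraic integer, so $\operatorname{End}(\Gamma_\CC) = \ZZ$. Let $K$ be the function field of $(\Gamma\times\Gamma)_\CC$, and let $\rho_1,\rho_2 \in \Gamma(K)$ be the two projections. Every point $p \in \Gamma(K)$ is a morphism $\Gamma\times\Gamma \to \Gamma$. So it has the form $i\rho_1+j\rho_2+p_0$ with $i,j \in \ZZ$ and $p_0 \in \Gamma(\CC)$. We put $[p] = (i,j)$.

For $p,q \in \Gamma(K)$, write $\xi(p) = u_1/u_0$ and $\xi(q) = v_1/v_0$ as points of $\PP^1(K)$. Let $Q(p,q) \subset \PP^2_K$ be defined by
$$u_0v_0z_0^2 = u_1v_0z_1^2+u_0v_1z_2^2.$$
The schemes $Q(p,q)$ are the fibres of a closed subscheme of $\Gamma\times\Gamma\times\PP^2$.

\begin{lemma}\label{conic}
$Q(p,q)$ has a $K$-point if and only if $[p]$ and $[q]$ are linearly dependent.
\end{lemma}

\begin{proof}
If $[p]$ and $[q]$ are dependent, then $p$ and $q$ factor through one surjective homomorphism $\Gamma\times\Gamma \to \Gamma$. So $Q(p,q)$ is defined over a subfield of $K$ isomorphic to $\CC(\Gamma)$. It has a point by Tsen's theorem.

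If $[p]$ and $[q]$ are independent, then $(p,q)\colon \Gamma\times\Gamma \to \Gamma\times\Gamma$ is \'etale and surjective. The function $\xi$ has simple zeros. Hence $g = \xi(p)$ and $h = \xi(q)$ are local coordinates at some point, and $K$ embeds into the fraction field of $\CC[[g,h]]$. Suppose that $z_0^2 = gz_1^2+hz_2^2$ with $z_i \in \CC[[g,h]]$ not all divisible by $h$. Reducing modulo $h$ and comparing the orders in $g$, we see that $h$ divides $z_0$ and $z_1$. Then $h$ divides $z_2$, a contradiction.
\end{proof}

\begin{proposition}\label{H10}
No algorithm decides whether a system $F$ with $d = 2$ is solvable.
\end{proposition}

\begin{proof}
By the negative solution of Hilbert's tenth problem \cite{Mt}, no algorithm decides whether a finite system $\Sigma$ of equations of the forms
$$n_i = 1, \qquad n_i+n_j = n_l, \qquad n_in_j = n_l$$
has a solution in integers.

Write $p \sim q$ if $Q(p,q)$ has a $K$-point. For each unknown $n_i$ take two unknown points $p_i,q_i \in \Gamma(K)$, subject to
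$$p_i \sim \rho_1, \qquad q_i \sim \rho_2, \qquad p_i+q_i \sim \rho_1+\rho_2.$$
By Lemma \ref{conic}, these conditions say that $[p_i] = (n_i,0)$ and $[q_i] = (0,n_i)$ for some integer $n_i$. We translate the three kinds of equations into
$$p_i = \rho_1, \qquad p_i+p_j = p_l, \qquad \rho_1+q_j \sim p_i+q_l.$$
The last condition says that $(1,n_j)$ and $(n_i,n_l)$ are dependent, that is, $n_l = n_in_j$. So a solution of the translated system gives a solution of $\Sigma$. Conversely, a solution of $\Sigma$ gives the solution $p_i = n_i\rho_1$, $q_i = n_i\rho_2$.

The points $p_i,q_i$ together with the required points on the conics are the $K$-points of a closed subscheme $W$ of a product of copies of $\Gamma$ and $\PP^2$. Using the Segre embedding, we can compute homogeneous equations for $W$ over $\QQ(\xi_1,\xi_2)[\eta_1,\eta_2]$. Expand each unknown and each equation in the basis $1,\eta_1,\eta_2,\eta_1\eta_2$ of $K$ over $\CC(\xi_1,\xi_2)$. We obtain a homogeneous system over $\QQ(\xi_1,\xi_2)$, which has a nonzero solution over $\CC(\xi_1,\xi_2)$ if and only if $W(K) \ne \emptyset$.

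Finally, put $\xi_i = x_i/x_0$ and clear denominators to get a system $F$. A nonzero solution over $\CC(x) = \CC(\xi_1,\xi_2)(x_0)$ specializes to one over $\CC(\xi_1,\xi_2)$. Therefore $F$ is solvable if and only if $\Sigma$ has an integer solution.
\end{proof}

Theorem \ref{intro1} now follows from Theorem \ref{main} and Propositions \ref{effective} and \ref{H10}. It shows in particular that the assumption on $T^2$ in Corollary \ref{unobstructed} cannot be dropped.

\begin{corollary}
There are finitely determined normal Cohen-Macaulay singularities whose module $T^1$ has infinite length.
\end{corollary}

\begin{proof}
Otherwise, by Theorem \ref{sufficient}, finite determinacy of such a singularity would be equivalent to the finite length of $T^1$. For algebraic singularities the latter condition is decidable, which contradicts Theorem \ref{intro1}.
\end{proof}

We end with two questions that our method leaves open. The first arises because we have no control over the relative dimension of $\alpha$ in Theorem \ref{murphy}.

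\begin{question}
Is finite determinacy undecidable in some fixed dimension?
\end{question}

The equivalence of (ii) and (iii) in Theorem \ref{main} uses the homogeneity of $F$, which allows us to scale a solution to zero. We do not know a substitute for this in general.

\begin{question}
Is every rigid singularity finitely determined?
\end{question}

\end{document}
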